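\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp thresholds for positive Ricci curvature\\ of Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds on Ricci curvature control the diameter, spectrum and mixing of a graph, but it has not been known at which density a random graph becomes positively curved. We answer this question for $G(n,p)$ and the two standard notions of graph curvature. The Ollivier--Lin--Lu--Yau curvature becomes positive on every edge at $np^2=\frac56\log n+\frac12\log\log n$, with a Poisson number of negatively curved edges in the critical window. The Bakry--\'Emery curvature becomes positive at every vertex at $np^2=1.5936\ldots$ for the normalized Laplacian, and at $np^3=2\log n-\log\log n$ for the combinatorial Laplacian. We also find the asymptotic Bakry--\'Emery curvature functions, and the limiting Ollivier curvature of a typical edge in the two windows not covered by earlier work.
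\end{abstract}

\section{Introduction}

Many global properties of a Riemannian manifold follow from a lower bound on its Ricci curvature. Two versions of this bound are in common use for graphs. Ollivier's version~\cite{Oll}, in the form given by Lin, Lu and Yau~\cite{LLY}, asks that random walks started at adjacent vertices come closer in transportation distance. The version of Bakry and \'Emery~\cite{BE,LY} asks for a Bochner inequality at each vertex. In both cases the main theorems require the bound to hold \emph{everywhere} in the graph.

Such a requirement is restrictive. Large expanders of bounded degree never satisfy it~\cite{Sal}, while the known deterministic criteria in terms of minimum degree or number of edges apply only to very dense graphs~\cite{Hehl,CLY}. It is therefore natural to ask how dense a \emph{typical} graph has to be in order to be positively curved.

The study of this question for $G(n,p)$ began with Lin, Lu and Yau~\cite{LLY}. They showed that a fixed edge has curvature $(1+o(1))p$ when $p\gg(\log n/n)^{1/3}$. In three sparser ranges they obtained the limits $0$, $-1$ and $-2$. In the first of these ranges their estimate does not give the sign. Bhattacharya and Mukherjee~\cite{BM} obtained the corresponding limits for Ollivier's original curvature, outside the two windows $np^2\asymp1$ and $n^2p^3\asymp1$. Recently, Lin, You and Zhao~\cite{LYZ} treated random bipartite graphs and gave a version of the estimate $(1+o(1))p$ that holds for all edges at once. Kotharkar~\cite{Kot} proved uniform estimates for stochastic block models. These works do not locate the threshold for positive curvature. For Bakry--\'Emery curvature, the behavior of random graphs is among the open problems of Cushing, Liu and Peyerimhoff~\cite{CLP}, and we know of no earlier asymptotic result.

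In this paper we determine the thresholds for both notions. They are different, and so are their causes. Ollivier curvature is decided by one rare configuration on four vertices. Normalized Bakry--\'Emery curvature is decided by an average over the second neighborhood, and changes sign at all vertices together. Combinatorial Bakry--\'Emery curvature is decided by the minimum degree.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:overview} describes the ingredients of the proofs and deduces the main theorems from them. The ingredients are proved in Section~\ref{sec:proofs}.

\section{Notations and definitions}\label{sec:def}

\subsection{Random graphs}

We write $N(x)$ for the neighborhood of a vertex $x$, $d_x$ for its degree, and $\dist$ for the graph distance. The normalized and combinatorial Laplacians are
\[
Lf(x)=\frac1{d_x}\sum_{y\sim x}(f(y)-f(x)),\qquad \Delta f(x)=\sum_{y\sim x}(f(y)-f(x)).
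\]
In $G(n,p)$ each pair of the $n$ vertices is an edge with probability $p=p(n)$, independently. Throughout,
\[
d=np,\qquad \lambda=np^2 .
\]
Up to negligible corrections these are the mean degree and the mean number of common neighbors of two vertices. Limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to one.

\subsection{Ollivier curvature}

Let $m_x^\alpha$ put mass $\alpha$ at $x$ and spread the rest uniformly on $N(x)$. For an edge $xy$ let $\kappa_\alpha(x,y)=1-W_1(m_x^\alpha,m_y^\alpha)$, where $W_1$ is the transportation distance for $\dist$. The \emph{Lin--Lu--Yau curvature} is $\kappa(x,y)=\lim_{\alpha\to1}\kappa_\alpha(x,y)/(1-\alpha)$. By~\cite{BCLMP}, $\kappa_\alpha=(1-\alpha)\kappa$ for $\alpha\ge1/2$, and $|\kappa-\kappa_0|\le2/\max(d_x,d_y)$.

Call $f$ \emph{admissible} if it is integer-valued and $1$-Lipschitz, with $f(x)=0$ and $f(y)=1$. We work with the formula of M\"unch and Wojciechowski~\cite[Corollary 2.2]{MW}:
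\begin{equation}\label{eq:dual}
\kappa(x,y)=\min_{f\text{ admissible}}\Phi(f),\qquad \Phi(f)=Lf(x)-Lf(y).
\end{equation}

\subsection{Bakry--\'Emery curvature}

For $\mathcal L\in\{L,\Delta\}$ put
\[
2\Gamma(f,g)=\mathcal L(fg)-f\mathcal Lg-g\mathcal Lf,\qquad 2\Gamma_2(f)=\mathcal L\Gamma(f,f)-2\Gamma(f,\mathcal Lf).
\]
For a dimension $\nu\in(0,\infty]$ and a non-isolated vertex $x$, the curvature $K_{\mathcal L}(x;\nu)$ is the largest $K$ such that
\[
\Gamma_2(f)(x)\ge\nu^{-1}(\mathcal Lf(x))^2+K\,\Gamma(f,f)(x)\qquad\text{for all }f.
\]
We write $K_{\mathcal L}(x)=K_{\mathcal L}(x;\infty)$. The graph satisfies $CD(0,\infty)$ for $\mathcal L$ if $K_{\mathcal L}(x)\ge0$ for every $x$.

\section{Main results}\label{sec:main}

\subsection{Ollivier curvature}

\begin{theorem}\label{thm:oll}
Suppose $np\to\infty$, and write
\[
np^2=\tfrac56\log n+\tfrac12\log\log n+c_n .
\]
\begin{enumerate}
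\item If $c_n\to-\infty$, then whp some edge of $G(n,p)$ has $\kappa<0$.
\item If $c_n\to c\in\mathbb R$, then whp no edge has $\kappa=0$, and the number of edges with $\kappa<0$ converges in distribution to a Poisson variable with mean $\frac14(\frac56)^{3/2}e^{-3c}$.
\item If $c_n\to+\infty$, then whp every edge has $\kappa>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Positive curvature is not preserved by adding edges, so even the existence of a threshold does not follow from general principles. The proof also shows that whp \emph{every} edge has $\kappa=(1+o(1))p$ when $(\log n/n)^{1/2}\ll p\le0.9$; see Proposition~\ref{prop:dense}.
\end{remark}

The next result concerns a typical edge. For $c>0$ let $s_*$ be the smallest positive solution of $s=c\exp(-ce^{-s})$, let $s^*=ce^{-s_*}$, and put
\[
m(c)=2-\frac{s_*+s^*+s_*s^*}{c}.
\]

\begin{theorem}\label{thm:typ}
Fix $c>0$ and two vertices $x,y$, and condition on $x\sim y$. Then, in probability,
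\[
\kappa(x,y)\to\begin{cases}-1+m(c)&\text{if }np^2\to c,\\ -2+m(c)&\text{if }n^2p^3\to c.\end{cases}
\]
The same limits hold for $\kappa_0(x,y)$.
\end{theorem}

\subsection{Bakry--\'Emery curvature}

Define
\[
\psi(\lambda)=1-\frac{1-e^{-\lambda}}{\lambda},\qquad \gamma=2(1-p)\psi(\lambda)-1+\tfrac52p .
\]
The function $\psi$ increases from $0$ to $1$. It equals $1/2$ at the positive root $\lambda_*=1.5936\ldots$ of $\lambda=2(1-e^{-\lambda})$.

\begin{theorem}\label{thm:be}
Suppose $np/\log n\to\infty$ and fix $\nu\in(0,\infty]$. With probability $1-O(n^{-3})$ the following hold, uniformly in $x$.
\begin{enumerate}
\item Both $K_L(x;\nu)$ and $K_\Delta(x;\nu)/(np)$ equal $\min\{\gamma,\ p/2-2/\nu\}+o(1)$.
\item If $\liminf np^2>\lambda_*$, then
\[
K_L(x)=(1+o(1))\Big(\frac p2+\frac2{np}\Big),\qquad K_\Delta(x)=\frac{(1+p)d_x-np}{2}+O(\log n).
\]
\end{enumerate}
In particular, whp $K_L$ is negative at every vertex if $\limsup np^2<\lambda_*$, and positive at every vertex if $\liminf np^2>\lambda_*$.
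\end{theorem}

\begin{theorem}\label{thm:comb}
Suppose $np/\log^3n\to\infty$, and write $np^3=2\log n-\log\log n+c_n$. The probability that $G(n,p)$ satisfies $CD(0,\infty)$ for $\Delta$ tends to
\[
\begin{cases}0&\text{if }c_n\to-\infty,\\ \exp\big(-e^{-c/2}/(2\sqrt\pi)\big)&\text{if }c_n\to c\in\mathbb R,\\ 1&\text{if }c_n\to+\infty.\end{cases}
\]
\end{theorem}

\subsection{Summary, caveats, and outlook}

As $p$ grows, the three curvatures become positive one after another. The gaps between the thresholds give natural examples on which the notions disagree. For instance, if $np^2\to c>\lambda_*$, then $K_L>0$ at every vertex, whereas a typical edge has $\kappa$ close to the negative constant $-1+m(c)$.

Three matters are not settled here. Theorem~\ref{thm:be} does not describe the window $np^2=\lambda_*+o(1)$. The Bakry--\'Emery results do not cover bounded or logarithmic mean degree. Finally, Theorem~\ref{thm:oll} covers $\kappa_\alpha$ for $1/2\le\alpha<1$ but not $\kappa_0$, which is never positive on an edge that lies in no triangle.

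\section{Proof overview}\label{sec:overview}

The link between Ollivier curvature and matchings of neighborhoods goes back to~\cite{LLY,BM}. At the threshold the curvature of the critical edges is of order at most $1/d$, so an almost perfect matching gives too little information, and we have to account for every unmatched vertex. For Bakry--\'Emery curvature we use the known reduction to a smallest eigenvalue~\cite{KKRT,CLP,CKLP}, and estimate the resulting random matrix.

\subsection{Curvature and Hall's condition}

For an edge $xy$ let
\[
T=N(x)\cap N(y),\qquad A=N(x)\setminus(T\cup\{y\}),\qquad B=N(y)\setminus(T\cup\{x\}),
\]
with sizes $t,a,b$. An admissible $f$ takes values in $\{-1,0,1\}$ on $A$, in $\{0,1\}$ on $T$, and in $\{0,1,2\}$ on $B$. Directly from~\eqref{eq:dual},
\begin{equation}\label{eq:phi0}
\Phi(f)=\frac1{d_x}+\frac1{d_y}+\sum_{z\in T}\Big(\frac{f(z)}{d_x}+\frac{1-f(z)}{d_y}\Big)+\sum_{u\in A}\frac{f(u)}{d_x}-\sum_{w\in B}\frac{f(w)-1}{d_y}.
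\end{equation}
We rewrite this in terms of level sets; see~\cite{Mic} for a related formulation by minimum cuts. Assume $a,b\ge1$, and for $j=0,1$ put
\[
S_j=\{u\in A:f(u)<j\},\qquad U_j=\{w\in B:f(w)>j\},\qquad \delta_j=\frac{|S_j|}a+\frac{|U_j|}b-1 .
\]
Since $f$ is $1$-Lipschitz,
\begin{equation}\label{eq:sep}
\text{there is no edge between $S_j$ and $U_j$,}\qquad \dist(S_0,U_1)\ge3 .
\end{equation}
Let $F\in[-1,1]$ be the mean of $f-1$ on $B$. Then $F=(|U_0|+|U_1|)/b-1$, and the mean of $f$ on $A$ is $1-(|S_0|+|S_1|)/a=F-\delta_0-\delta_1$. Also $a/d_x-b/d_y=(t+1)(1/d_y-1/d_x)$. Hence
\begin{equation}\label{eq:phi}
\Phi(f)=\frac1{d_x}+\frac1{d_y}+\sum_{z\in T}\Big(\frac{f(z)}{d_x}+\frac{1-f(z)}{d_y}\Big)+(t+1)F\Big(\frac1{d_y}-\frac1{d_x}\Big)-\frac a{d_x}(\delta_0+\delta_1).
\end{equation}
In particular, if $d_x$ and $d_y$ lie in $[(1-\eta)d,(1+\eta)d]$ with $\eta\le1/2$, then
\begin{equation}\label{eq:phi2}
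\Phi(f)=(1+O(\eta))\frac{t+2}d-\frac a{d_x}(\delta_0+\delta_1).
\end{equation}
Thus the curvature can be nonpositive only if Hall's condition fails between $A$ and $B$ by about $t+2$ vertices. In dense graphs it does not fail at all.

\begin{proposition}\label{prop:dense}
If $\lambda\ge240\log n$, then whp every edge has $\kappa>0$. If also $p\le0.9$, then whp $\kappa(x,y)=(1+o(1))(t+2)/d$ uniformly over all edges.
\end{proposition}

\subsection{The obstruction at the threshold}

The cheapest failure has $t=0$ and two vertices of $A$ without neighbors in $B$.

\begin{definition}
A \emph{claw} on the edge $xy$ is a triple $(x,y,\{u,u'\})$ of four distinct vertices such that
\begin{enumerate}
\item $x$ is adjacent to $y,u,u'$, and $y$ is adjacent to neither $u$ nor $u'$;
\item none of the pairs $\{y,x\},\{y,u\},\{y,u'\}$ has a common neighbor outside the four vertices.
\end{enumerate}
The claw is \emph{heavy} if $d_y>d_x$, and \emph{balanced} if $d_y=d_x$.
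\end{definition}

Given a claw, the admissible function $f=\min\{2,\dist(\cdot,\{x,u,u'\})\}$ equals $2$ on $N(y)\setminus\{x\}$. Therefore
\begin{equation}\label{eq:claw}
\kappa(x,y)\le\Phi(f)=\frac2{d_y}-\frac2{d_x},
\end{equation}
which is negative if the claw is heavy. The number of claws is governed by
\[
\mu=de^{-\lambda},\qquad M=n\mu^3=n^4p^3e^{-3\lambda}=n^{5/2}\lambda^{3/2}e^{-3\lambda}.
\]

\begin{proposition}\label{prop:only}
Suppose $\frac56\log n\le\lambda\le240\log n$ and $M=O(1)$. Then whp every edge with $\kappa\le0$ carries a heavy or balanced claw, in one of its two orientations.
\end{proposition}

\begin{proposition}\label{prop:count}
Suppose $d\to\infty$ and $\lambda=O(\log n)$. Let $Y$ be the number of heavy claws.
\begin{enumerate}
\item The expected number of claws is $O(M)$, and that of balanced claws is $o(M)$.
\item If $M\to\infty$, then whp $Y>0$.
\item If $M\to M_0\in(0,\infty)$, then $Y$ converges in distribution to a Poisson variable with mean $M_0/4$, and whp distinct claws are vertex-disjoint.
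\end{enumerate}
\end{proposition}

\subsection{Bakry--\'Emery curvature as an eigenvalue}

Write $\mathcal Lf(x)=\sum_yq_{xy}(f(y)-f(x))$ and $q_x=\sum_yq_{xy}$. If $f(x)=0$, then $2\Gamma(f,f)(x)=\sum_yq_{xy}f(y)^2$, and expanding the definition gives
\[
2\Gamma_2(f)(x)=\frac12\sum_{y,z}q_{xy}q_{yz}(f(z)-2f(y))^2-\frac12\sum_yq_{xy}(q_x+q_y)f(y)^2+\Big(\sum_yq_{xy}f(y)\Big)^2 .
\]
Fix $x$, and put $N=N(x)$ and $k=d_x$. Let $v\in\mathbb R^N$ be the restriction of $f$ to $N$, with mean $\bar v$ and Euclidean norm $\|v\|$. For positive weights $w_y$ define
\begin{align*}
\mathcal B_w(v)&=2\sum_{y\in N}w_yv_y^2+\frac12\sum_{y\in N}\ \sum_{z\in N\cap N(y)}w_y(v_z-2v_y)^2,\\
\mathcal W_w(v)&=2\sum_{z\notin N\cup\{x\}}\ \min_{\alpha\in\mathbb R}\sum_{y\in N\cap N(z)}w_y(v_y-\alpha)^2 .
\end{align*}
Minimizing over the values of $f$ outside $N\cup\{x\}$ shows that $K_L(x)$ and $K_\Delta(x)$ are the smallest eigenvalues of the quadratic forms
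\begin{align*}
Q_L(v)&=\mathcal B_w(v)+\mathcal W_w(v)-\|v\|^2+k\bar v^2,\qquad w_y=1/d_y,\\
Q_\Delta(v)&=\mathcal B_1(v)+\mathcal W_1(v)-\frac12\sum_{y\in N}(k+d_y)v_y^2+k^2\bar v^2 .
\end{align*}
For finite $\nu$ one subtracts $(2/\nu)k\bar v^2$ and $(2/\nu)k^2\bar v^2$, respectively. We identify the forms with symmetric matrices and set $\beta^L=Q_L\one$ and $\beta^\Delta=Q_\Delta\one$.

\begin{proposition}\label{prop:matrix}
Suppose $d/\log n\to\infty$. With probability $1-O(n^{-3})$, uniformly in $x$:
\begin{enumerate}
\item For all $h\perp\one$, both $Q_L(h)$ and $Q_\Delta(h)/d$ equal $(\gamma+o(1))\|h\|^2$.
\item All entries of $\beta^L$ and of $\beta^\Delta/d$ equal $p/2+o(1)$.
\item The entries of $\beta^\Delta$ have mean $\frac12((1+p)d_x-d)+O(\sqrt{\log n})$, and differ from their mean by $O(\sqrt{d\log n})$.
\item If $\lambda\ge1$, the entries of $\beta^L$ have mean $(1+o(1))(p/2+2/d)$, and differ from their mean by $o(\sqrt p)$.
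\end{enumerate}
\end{proposition}

When the constant direction is the lowest one, the following elementary bound locates the smallest eigenvalue.

\begin{lemma}\label{lem:schur}
Let $Q$ be a symmetric matrix, and suppose the entries of $\beta=Q\one$ are within $\rho$ of their mean $\bar\beta$. The smallest eigenvalue of $Q$ is at most $\bar\beta$. If $g>0$ and $Q(h)\ge(\bar\beta+g)\|h\|^2$ for all $h\perp\one$, then it is at least $\bar\beta-\rho^2/g$.
\end{lemma}

\begin{proof}
The upper bound is the Rayleigh quotient of $\one$. For $v=c\one+h$ with $h\perp\one$,
\[
Q(v)-\bar\beta\|v\|^2\ge2c\langle\beta-\bar\beta\one,h\rangle+g\|h\|^2\ge-2\rho\|c\one\|\,\|h\|+g\|h\|^2\ge-\frac{\rho^2}g\|v\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:oll}]
For fixed $n$, the quantity $M$ is decreasing in $\lambda\ge1/2$, and $M\ge e^{-3}nd^3$ when $\lambda\le1$. If $c_n\to c$, then $M\to(5/6)^{3/2}e^{-3c}$. Consequently $M\to\infty$ if $c_n\to-\infty$, and $M\to0$ if $c_n\to+\infty$.

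If $c_n\to-\infty$, there is whp a heavy claw by Proposition~\ref{prop:count}, and~\eqref{eq:claw} applies.

If $c_n\to c$, then whp there are no balanced claws and the heavy claws lie on distinct edges. By~\eqref{eq:claw} and Proposition~\ref{prop:only}, these are whp exactly the edges with $\kappa\le0$, and all of them have $\kappa<0$. Their number is $Y$, whose limit is given by Proposition~\ref{prop:count}.

If $c_n\to+\infty$, we pass to subsequences. For $\lambda\le240\log n$ there are whp no claws, and Proposition~\ref{prop:only} applies. For larger $\lambda$ we use Proposition~\ref{prop:dense}.
\end{proof}

For Theorem~\ref{thm:typ} we need the theorem of Karp and Sipser~\cite{KS}, in bipartite form. Consider a bipartite graph with $(1+o(1))d$ vertices on each side, where $d\to\infty$. Suppose that it has independent edges of probability $(c+o(1))/d$, or that it consists of $(c+o(1))d$ independent uniformly chosen edges. Then whp its largest matching has $(m(c)+o(1))d$ edges. This form follows because the asymptotic matching number depends only on the local weak limit~\cite{BLS}, here the Poisson Galton--Watson tree. By K\"onig's theorem, the largest independent set then has size $(2-m(c)+o(1))d$.

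\begin{proof}[Proof of Theorem~\ref{thm:typ}]
In both cases whp $a,b=(1+o(1))d$ and $t=o(d)$. We condition on such neighborhoods of $x$ and $y$, and call a vertex \emph{outside} if it is not in $N(x)\cup N(y)$. By~\eqref{eq:phi2},
\[
\kappa(x,y)=-\max_f(\delta_0+\delta_1)+o(1).
\]

\emph{The case $np^2\to c$.} The edges between $A$ and $B$ are independent with probability $p=(c+o(1))/d$. By~\eqref{eq:sep}, whp $\delta_j\le1-m(c)+o(1)$ for both $j$ and all $f$.

Fix $\varepsilon>0$. If both $\delta_j$ exceed $\varepsilon$, then $|S_0|\ge\varepsilon a$ and $|U_1|\ge\varepsilon b$, and no vertex has neighbors in both sets. For two given sets of these sizes, each outside vertex has neighbors in both with probability bounded away from zero. The probability that no outside vertex does is therefore $e^{-\Omega(n)}$, and there are only $2^{a+b}=e^{O(\sqrt n)}$ choices of the sets. So whp $\delta_0+\delta_1\le1-m(c)+\varepsilon+o(1)$ for all $f$.

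Conversely, let $S\cup U$, with $S\subseteq A$ and $U\subseteq B$, be a largest independent set of the bipartite graph between $A$ and $B$. The function $f=\min\{2,\dist(\cdot,S\cup\{x\})\}$ has $\delta_0=0$ and $\delta_1\ge1-m(c)-o(1)$.

\emph{The case $n^2p^3\to c$.} Now $\lambda\to0$, so we may assume $T=\emptyset$. Let $Z$ be the set of vertices in $A\cup B$ with a neighbor in $A\cup B$. Then $\e|Z|=O(d^2p)=O(1)$. Let $H$ join $u\in A$ to $w\in B$ when $\dist(u,w)\le2$. For $u,w\notin Z$ this happens exactly when they have a common outside neighbor.

An outside vertex has exactly one neighbor in each of $A$ and $B$ with probability $(1+o(1))\lambda^2$, and then it contributes a uniformly chosen pair. Whp there are $(1+o(1))n\lambda^2=(c+o(1))d$ such vertices. The remaining outside vertices contribute $O(n\lambda^3)=O(1)$ pairs in expectation. Hence whp the largest independent set of $H$ has size $(2-m(c)+o(1))d$.

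By~\eqref{eq:sep}, $S_0\cup U_1$ is independent in $H$, so
\[
\delta_0+\delta_1\le|S_0|/a+|U_1|/b\le2-m(c)+o(1).
\]
Conversely, let $S\cup U$ be a largest independent set of $H-Z$, and put
\[
f=\min\big\{\dist(\cdot,S)-1,\ \dist(\cdot,(A\setminus Z)\cup\{x\})\big\}.
\]
This function is admissible, with $S_0\supseteq S$, $S_1\supseteq A\setminus Z$, $U_0=B$ and $U_1\supseteq U$. It gives $\delta_0+\delta_1\ge2-m(c)-o(1)$.

The statement for $\kappa_0$ follows from $|\kappa-\kappa_0|\le2/d_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:be}]
Write $v=c\one+h$ with $h\perp\one$. Parts 1 and 2 of Proposition~\ref{prop:matrix} show that both $Q_L(v)$ and $Q_\Delta(v)/d$ equal
\[
\tfrac p2\|c\one\|^2+\gamma\|h\|^2+o(1)\|v\|^2 .
\]
The dimension term lowers the first coefficient by $2/\nu+o(1)$. This proves part 1. If $\limsup\lambda<\lambda_*$, then $\gamma=2\psi(\lambda)-1+o(1)$ stays below a negative constant.

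If $\liminf\lambda>\lambda_*$, then
\[
\gamma-p/2=(1-p)(2\psi(\lambda)-1)+p
\]
stays above a positive constant. Lemma~\ref{lem:schur} applies to $Q_L$ with $g$ of order $1$ and $\rho^2=o(p)$. It applies to $Q_\Delta$ with $g$ of order $d$ and $\rho^2=O(d\log n)$. The means in Proposition~\ref{prop:matrix} now give part 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Put $z=\sqrt{np^3}=\lambda/\sqrt d$, and write the minimum degree as $d-\zeta\sqrt d$. By Proposition~\ref{prop:matrix} and Lemma~\ref{lem:schur}, whp
\begin{equation}\label{eq:min}
\frac2{\sqrt d}\min_xK_\Delta(x)\le z-(1+p)\zeta+O\Big(\frac{\log n}{\sqrt d}\Big).
\end{equation}
By Theorem~\ref{thm:be}, equality holds when $\lambda\to\infty$, and in particular when $c_n$ is bounded below. The error term is $o(1/\sqrt{\log n})$, since $d/\log^3n\to\infty$.

Chernoff's bound gives $\zeta\le2\sqrt{\log n}$ whp. This settles the case $z\ge5\sqrt{\log n}$. Otherwise $p\le n^{-1/3+o(1)}$, so also $p\zeta=o(1/\sqrt{\log n})$. We use the limit law for the extreme degrees of $G(n,p)$, which holds when $np(1-p)/\log^3n\to\infty$~\cite[Chapter 3]{Bol}. In our range it says that $\zeta>0$ whp and $\zeta^2=2\log n-\log\log n+\xi_n$, where
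\[
\pr(\xi_n\le c)\to\exp\big(-e^{-c/2}/(2\sqrt\pi)\big)\qquad\text{for every }c\in\mathbb R.
\]
Now $z-\zeta=(c_n-\xi_n)/(z+\zeta)$, and $z+\zeta$ has order $\sqrt{\log n}$. Hence whp the right side of~\eqref{eq:min} has the sign of $c_n-\xi_n$. All three cases follow.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Deficient sets}

In this subsection $\lambda\ge\frac56\log n$, so $d=\sqrt{n\lambda}\ge\sqrt n$. By Chernoff's bound, whp all degrees lie in $[(1-\eta)d,(1+\eta)d]$ with $\eta=n^{-1/5}$. We work on this event.

For $S\subseteq A$ let $N_B(S)$ be its set of neighbors in $B$. Call $S$ \emph{deficient} if $r=|N_B(S)|$ satisfies
\[
r<b/2\qquad\text{and}\qquad r/b<|S|/a .
\]
Deficient subsets of $B$ are defined symmetrically. Suppose $\delta_j>0$ and $|S_j|/a\le|U_j|/b$. Then $|U_j|>b/2$, and $N_B(S_j)\subseteq B\setminus U_j$ by~\eqref{eq:sep}. Therefore
\begin{equation}\label{eq:def}
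S_j\text{ is deficient, and }\ \delta_j\le\frac{|S_j|}a-\frac{|N_B(S_j)|}b .
\end{equation}
If instead $|U_j|/b\le|S_j|/a$, the same holds for $U_j$. Replacing $f$ by $1-f$ exchanges $x$ with $y$ and $S_j$ with $U_{1-j}$, so the two situations are equivalent.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
If $p\ge0.9$, then whp $t=(p+o(1))d$ and $a,b\le(1-p+o(1))d$ for all edges. By~\eqref{eq:phi0}, $\Phi(f)\ge p-2(1-p)-o(1)>0$.

Let $p\le0.9$. Whp all edges have $a,b=(1+o(1))(1-p)d$, so that $a,b\ge d/20$ and $1/2\le a/b\le2$. Condition on such neighborhoods of $x$ and $y$. The edges between $A$ and $B$ remain independent. A deficient set of size $s$ has fewer than $2s$ neighbors on the other side, and no edge to at least half of that side. Such a set exists with probability at most
\[
2\sum_{s\ge1}n^s\,n^{2s}\,e^{-psd/40}=2\sum_{s\ge1}\big(n^3e^{-\lambda/40}\big)^s=O(n^{-3}).
\]
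So whp no edge has a deficient set, and $\delta_0,\delta_1\le0$ for every edge and every admissible $f$. By~\eqref{eq:phi2}, $\kappa\ge(1-o(1))(t+2)/d$. The function $f=\dist(x,\cdot)$ gives $\kappa\le(t+2)/d_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:only}]
Here $n^2p=n^{3/2+o(1)}$, $\mu=O(n^{-1/3})$, and
\begin{equation}\label{eq:M}
M=n^2p\cdot e^{-\lambda}\cdot\mu^2 .
\end{equation}
Whp every edge has $t\le\log^2n$. Whenever we condition on $N(x)$ and $N(y)$, we assume that they satisfy this bound and the degree bounds. Then $a,b=(1+O(\eta))d$ and $pa,pb=\lambda+o(1)$.

\emph{Step 1: whp all deficient sets have at most five vertices.}
Given $N(x)$ and $N(y)$, the expected number of sets $S\subseteq A$ with $|S|=s$ and $|N_B(S)|=r$ is at most
\begin{equation}\label{eq:Esr}
\binom as\binom br(sp)^re^{-ps(b-r)} .
\end{equation}
For a deficient set $r<2s$, and
\[
\sum_{r<2s}\binom br(sp)^r\le\sum_{r<2s}\frac{(2\lambda s)^r}{r!}\le(4e\lambda^2)^s .
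\]
If $s\le d/\log n$, then $p(b-r)\ge\lambda-O(1)$. The expected number of deficient sets of size $s$ is then at most $(C\lambda^2\mu)^s$, for a constant $C$. If $s>d/\log n$, then $\binom as\le(C\log n)^s$ and $p(b-r)\ge\lambda/3$. The expected number is then at most $(C'\lambda^2e^{-\lambda/3}\log n)^s\le n^{-s/4}$.

The sum over $s\ge6$ is at most $n^{-2+o(1)}$. Multiplying by $n^2p$ proves the claim for subsets of $A$, and subsets of $B$ are symmetric.

For later use, a deficient set with $s\le5$ has $r\le s$, and in this case~\eqref{eq:Esr} is $O(\mu^s\lambda^r)$.

\emph{Step 2: whp $\dist(u,U)\le2$ for all distinct vertices $u,y$ and all $U\subseteq N(y)$ with $|U|\ge d/4$.}
Condition on $N(u)$ and $N(y)$. If $\dist(u,U)\ge3$, then $U$ is disjoint from $N(u)\cup\{u\}$ and has no edge to $N(u)\setminus\{y\}$. These potential edges have not been exposed. The probability that such a $U$ exists is at most
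\[
2^{2d}(1-p)^{(d/4)(d/2)}\le e^{2d-\lambda d/8}=o(n^{-2}).
\]

\emph{Step 3: reduction to bounded configurations.}
Assume the conclusions of Steps 1 and 2. Let $xy$ be an edge with an admissible $f$ such that $\Phi(f)\le0$. By~\eqref{eq:phi2},
\begin{equation}\label{eq:need}
d(\delta_0+\delta_1)\ge(1-O(\eta))(t+2).
\end{equation}
By~\eqref{eq:def}, each $j$ with $\delta_j>0$ gives a deficient set, of size $s\le5$ and with $r$ neighbors, such that $d\delta_j\le s-r+o(1)$. In particular $t\le8$. For each fixed $\tau$, two given vertices have exactly $\tau$ common neighbors with probability $O(\lambda^\tau e^{-\lambda})$.

\emph{Step 4: whp $\delta_0$ and $\delta_1$ are not both positive.}
If they are, then $S_0$ and $U_1$ are nonempty and at distance at least $3$. By Step 2 both have fewer than $d/4$ vertices. So these are the deficient sets given by~\eqref{eq:def}, and their sizes $s,s'$ lie between $1$ and $5$. Let $r,r'\le5$ be their numbers of neighbors in $B$ and $A$, respectively.

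There is no edge between $S_0$ and $U_1$, so the edges required to reach these $r+r'$ neighbors are distinct. The two sets of required non-edges share only $ss'$ pairs. As in~\eqref{eq:Esr}, the conditional expected number of such pairs of sets is $O(\mu^{s+s'}\lambda^{r+r'})$.

In addition, a vertex of $S_0$ and a vertex of $U_1$ have no common neighbor outside $N(x)\cup N(y)$. This condition involves different edges, and has probability at most $(1-p^2)^{n-3d}=O(e^{-\lambda})$. By~\eqref{eq:M}, the expected number of edges $xy$ with such a configuration is at most
\[
n^2p\cdot e^{-\lambda}\cdot\mu^2\cdot e^{-\lambda}\lambda^{O(1)}=Me^{-\lambda}\lambda^{O(1)}=o(1).
\]

\emph{Step 5: the remaining case.}
Exactly one $\delta_j$ is positive. After exchanging $x$ and $y$ if necessary, $S_j$ satisfies~\eqref{eq:def}. Write $s=|S_j|$ and $r=|N_B(S_j)|$. By~\eqref{eq:need} and integrality, $s-r\ge t+2$.

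The expected number of edges with given values $(t,s,r)$ is $O(n^2p\,\lambda^te^{-\lambda}\mu^s\lambda^r)$. For $s\ge3$ this is at most $M\mu\lambda^{O(1)}=o(1)$. So whp $s=2$ and $t=r=0$, which means that $(x,y,S_j)$ is a claw.

It remains to show that $d_x\le d_y$. We have $\delta_0+\delta_1\le2/a$. We also have $F>-1$, because $U_j$ is nonempty. With $t=0$, identity~\eqref{eq:phi} gives
\[
\Phi(f)\ge\frac1{d_x}+\frac1{d_y}+F\Big(\frac1{d_y}-\frac1{d_x}\Big)-\frac2{d_x}=(1+F)\Big(\frac1{d_y}-\frac1{d_x}\Big).
\]
This would be positive if $d_x>d_y$.
\end{proof}

\subsection{Counting claws}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Note that $np^3=\lambda p\to0$. There are $(1+o(1))n^4/2$ potential claws. Each has four vertices, three required edges, and three \emph{forbidden pairs}, namely those that may have no further common neighbor.

Consider a fixed number of potential claws, having in total $v$ vertices, $\ell$ distinct required edges and $h$ distinct forbidden pairs. Any other vertex is a common neighbor of some forbidden pair with probability $hp^2+O(p^3)$. So all these claws occur with probability at most
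\[
(1+o(1))\,p^\ell e^{-h\lambda},
\]
with asymptotic equality if they are vertex-disjoint. We call $n^vp^\ell e^{-h\lambda}$ the \emph{weight} of the family. Up to a constant, it bounds the expected number of occurring families with the same intersection pattern. A single claw has weight $M$.

\emph{Disjoint claws.}
Condition on the occurrence of $k$ given vertex-disjoint claws $(x_i,y_i,\{u_i,u_i'\})$. The adjacencies of the other vertices to these $4k$ vertices remain independent from vertex to vertex. Each is conditioned on an event of probability $1-O(p^2)$. Thus each other vertex contributes to $(d_{y_i}-d_{x_i})_{i\le k}$ a bounded vector with mean $O(p^2)$ and covariance $2pI+O(p^2)$. Edges among the $4k$ vertices contribute $O(1)$.

The total mean is $O(1+\lambda)=o(\sqrt d)$. By the Lindeberg central limit theorem, the variables $(d_{y_i}-d_{x_i})/\sqrt{2d}$ converge to independent standard normal variables. So all $k$ claws are heavy with probability $2^{-k}+o(1)$, and a given one is balanced with probability $o(1)$. This proves part 1. It also shows that the expected number of ordered $k$-tuples of vertex-disjoint heavy claws is $(1+o(1))(M/4)^k$.

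\emph{Overlapping claws.}
Add to a family a claw $(x,y,\{u,u'\})$ that meets it. The weight is multiplied by $M/W$, where $W=n^{v'}p^{\ell'}e^{-h'\lambda}$ counts the vertices, required edges and forbidden pairs of the new claw that are already present.

The required edges form a tree, and so do the forbidden pairs. Hence $\ell',h'\le v'-1$, and
\[
W\ge n\mu^{v'-1}\ge\min\{n,M\}.
\]
If $M\to\infty$, overlapping pairs of claws, including identical pairs, therefore contribute $o(M^2)$ to $\e Y^2$. So $\e Y^2=(1+o(1))(\e Y)^2$, and part 2 follows from Chebyshev's inequality.

Now let $M\to M_0\in(0,\infty)$, so that $\mu\asymp n^{-1/3}$ and $\lambda\to\infty$. Every added claw multiplies the weight by $O(1)$. If it meets the family but is not entirely present, the factor is $o(1)$. Indeed, $W\ge n\mu^2\to\infty$ when $v'\le3$, and $W\ge M\min\{1/p,e^\lambda\}\to\infty$ when $v'=4$.

A family of distinct claws that are not pairwise disjoint can be ordered so that its first two members meet. The second is not entirely present in the first, since a claw is determined by its required edges and forbidden pairs. Such families therefore have weight $o(1)$. It follows that whp no two claws meet, and that the $k$th factorial moment of $Y$ tends to $(M_0/4)^k$ for every $k$. This proves part 3.
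\end{proof}

\subsection{The curvature matrix}

We use the matrix Bernstein inequality~\cite{Tro}. If $X_i$ are independent centered symmetric $k\times k$ matrices with $\|X_i\|\le1$ and $\|\sum_i\e X_i^2\|\le V$, then
\[
\pr\Big(\Big\|\sum_iX_i\Big\|\ge s\Big)\le2k\exp\Big(-\frac{s^2}{2V+2s/3}\Big).
\]

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Each concentration bound below can be made to fail with probability $O(n^{-6})$ by choosing its constant large. So all of them hold for all vertices with probability $1-O(n^{-3})$.

For $y\in N$ let $t_y=|N\cap N(y)|$ and $o_y=d_y-1-t_y$. Let $n'=n-1-k$ be the number of vertices outside $N\cup\{x\}$. Bernstein's inequality gives
\begin{gather*}
|d_y-d|\le\eta d\ \text{ for all vertices }y,\qquad \eta=O\big(\sqrt{\log n/d}\big)=o(1),\\
|t_y-\lambda|\le\tau\ \text{ for all }y\in N,\qquad \tau=O\big(\sqrt{\lambda\log n}+\log n\big)=o(d).
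\end{gather*}

\emph{Part 1.}
For $w_y=1/d_y$ we have $\mathcal B_w=(1+o(1))\mathcal B_1/d$ and $\mathcal W_w=(1+o(1))\mathcal W_1/d$. It therefore suffices to prove, for $h\perp\one$, that
\begin{equation}\label{eq:BW}
\mathcal B_1(h)=\big(\tfrac52p+o(1)\big)d\|h\|^2,\qquad \mathcal W_1(h)=\big(2(1-p)\psi(\lambda)+o(1)\big)d\|h\|^2 .
\end{equation}

Let $\mathsf A$ be the adjacency matrix of the graph, and extend $h$ by zero outside $N$. Then
\[
\mathcal B_1(h)=2\|h\|^2+\frac52\sum_{y\in N}t_yh_y^2-2h^{\top}\mathsf Ah .
\]
The matrix Bernstein inequality gives $\|\mathsf A-\e\mathsf A\|=O(\sqrt{d\log n})=o(d)$. Also $h^\top(\e\mathsf A)h=-p\|h\|^2$. Since $t_y=pd+o(d)$, the first estimate in~\eqref{eq:BW} follows.

Next, $\mathcal W_1(h)=2\sum_zh^\top\Pi_zh$, where $z$ runs over the $n'$ outside vertices. Here $\Pi_z$ is the orthogonal projection onto the vectors with sum zero that are supported on $N\cap N(z)$. Given $N$, these projections are independent and identically distributed. By symmetry, $\e\Pi_z$ is a multiple $\sigma$ of the projection onto $\one^\perp$. The trace of $\Pi_z$ is $(R-1)_+$, where $R$ is binomial with parameters $k$ and $p$. Thus $(k-1)\sigma=kp-1+(1-p)^k$, that is,
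\[
\frac\sigma p=1-\frac1{k-1}\sum_{j=1}^{k-1}(1-p)^j=\psi(\lambda)+o(1).
\]
For the last equality, note that $kp=(1+o(1))\lambda$. If $\lambda$ is bounded, the average is a Riemann sum for $\int_0^1e^{-\lambda s}\,ds$. If $\lambda\to\infty$, it is at most $1/((k-1)p)\to0$.

Since $\Pi_z^2=\Pi_z$, the matrix Bernstein inequality applies with $V=n'\sigma\le d$. It gives
\[
\sum_zh^\top\Pi_zh=(n'\sigma+o(d))\|h\|^2 .
\]
As $n'/n=1-p+o(1)$, this is the second estimate in~\eqref{eq:BW}.

\emph{Parts 2 to 4.}
The form $\mathcal W_w$ is unchanged when a constant is added to $v$, so it does not contribute to $Q\one$. Polarizing the other terms gives
\[
\beta^L_y=\frac{2+t_y}{d_y}-\frac12\sum_{z\in N\cap N(y)}\frac1{d_z},\qquad \beta^\Delta_y=\frac32+\frac{k-o_y}2 .
\]

Given $N$, the $o_y$ are independent binomial variables with parameters $n'$ and $p$. Each equals $n'p+O(\sqrt{d\log n})$, and their mean equals $n'p+O(\sqrt{\log n})$. Since $k-n'p=(1+p)k-d+p$, this proves part 3, and also part 2 for $\beta^\Delta$.

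For $\beta^L$ we have
\[
\beta_y^L=(1+O(\eta))\frac{2+t_y/2}d=\frac{2+\lambda/2}d+O\Big(\frac{\eta(1+\lambda)+\tau}d\Big),
\]
which proves part 2. Suppose now that $\lambda\ge1$, so that $d\ge\sqrt n$. The square of the last error term is
\[
O\Big(\frac{p\log n}d+\frac{\log^2n}{d^2}\Big)=o(p),
\]
because $pd^2=\lambda d\ge\sqrt n$. Finally, $\sum_{y\in N}t_y$ is twice the number of edges inside $N$. Given $N$, this number is binomial with mean $(1+o(1))\lambda d/2\gg\log n$. So the mean of the $t_y$ is $(1+o(1))\lambda$, and the mean of the $\beta^L_y$ is $(1+o(1))(2/d+p/2)$. This proves part 4.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, 1985.
\bibitem{BM} B. B. Bhattacharya and S. Mukherjee. Exact and asymptotic results on coarse Ricci curvature of graphs. \emph{Discrete Math.} 338, 2015.
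\bibitem{Bol} B. Bollob\'as. \emph{Random Graphs}, second edition. Cambridge University Press, 2001.
\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez. Matchings on infinite graphs. \emph{Probab. Theory Related Fields} 157, 2013.
\bibitem{BCLMP} D. P. Bourne, D. Cushing, S. Liu, F. M\"unch and N. Peyerimhoff. Ollivier--Ricci idleness functions of graphs. \emph{SIAM J. Discrete Math.} 32, 2018.
\bibitem{CLY} K. Chen, S. Liu and Z. You. An extremal theorem for positive curvature of graphs. arXiv:2607.02297.
\bibitem{CKLP} D. Cushing, S. Kamtue, S. Liu and N. Peyerimhoff. Bakry--\'Emery curvature on graphs as an eigenvalue problem. \emph{Calc. Var. Partial Differential Equations} 61, 2022.
\bibitem{CLP} D. Cushing, S. Liu and N. Peyerimhoff. Bakry--\'Emery curvature functions on graphs. \emph{Canad. J. Math.} 72, 2020.
\bibitem{Hehl} M. Hehl. A condition for non-negative Lin--Lu--Yau curvature. arXiv:2502.03896.
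\bibitem{KS} R. M. Karp and M. Sipser. Maximum matchings in sparse random graphs. \emph{Proc. 22nd FOCS}, 1981.
\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli and P. Tetali. Discrete curvature and abelian groups. \emph{Canad. J. Math.} 68, 2016.
\bibitem{Kot} V. Kotharkar. LLY Ricci reweighting in stochastic block models: uniform curvature concentration and finite-horizon tracking. arXiv:2603.11060.
\bibitem{LYZ} H. Lin, Z. You and D. Zhao. Bipartite graphs, random graphs, and Lin--Lu--Yau curvature. arXiv:2607.22420.
\bibitem{LLY} Y. Lin, L. Lu and S.-T. Yau. Ricci curvature of graphs. \emph{Tohoku Math. J.} 63, 2011.
\bibitem{LY} Y. Lin and S.-T. Yau. Ricci curvature and eigenvalue estimate on locally finite graphs. \emph{Math. Res. Lett.} 17, 2010.
\bibitem{Mic} G. Micaletto. The min-cut formulation of Ollivier--Ricci curvature. arXiv:2611.32528.
\bibitem{MW} F. M\"unch and R. K. Wojciechowski. Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds. \emph{Adv. Math.} 356, 2019.
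\bibitem{Oll} Y. Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256, 2009.
\bibitem{Sal} J. Salez. Sparse expanders have negative curvature. \emph{Geom. Funct. Anal.} 32, 2022.
\bibitem{Tro} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\end{thebibliography}

\end{document}
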